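# Axiomatizing General Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisimilarity of processes built with the unrestricted Kleene star has no finite equational axiomatization. Finite axiomatizations have therefore been sought for restricted stars, such as prefix and flat iteration. This paper shows that no restriction is needed if auxiliary operators are admitted, as they are for parallel composition.

1. Every finite GSOS language with at least two actions has a finite GSOS extension in which finitely many sound equations prove all strong bisimilarities between finite-state closed terms of the original language. A single equation takes the place of the induction and fixed-point rules used so far.
2. For general iteration the same is achieved for branching, η-, delay and weak congruence, with de Simone operators that respect these congruences.

The auxiliary operators have unbounded memory. It is also shown that the usual finite-control operators of CCS, CSP and ACP, and all others of their kind, do not suffice for strong bisimilarity.

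## 1 Introduction

The Kleene star $P^*Q$ describes infinite behaviour by an operator instead of by recursion equations, and much effort has gone into its equational theory modulo bisimulation. [FZ94] axiomatizes strong bisimilarity by finitely many equations over a language with choice, sequential composition and the star. [Sew97] shows that this becomes impossible once the inactive process $0$ is present. No finite set of sound equations proves, for all $n$, that a cycle of $n$ $a$-steps equals a cycle of one.

Two ways around this obstacle have been explored. The first keeps equational logic and weakens the star. Prefix iteration is treated in [Fok94, AFGI96]. Van Glabbeek [vG97] treats flat iteration and obtains finite axiomatizations for strong, branching, η-, delay and weak congruence. In these languages every cycle is a self-loop.

The second way keeps the star and strengthens the logic. Milner [Mil84] proposed a fixed-point rule, and his system was proved complete in [GF20, Gra22]. For arbitrary GSOS languages, [ABV94] combines finitely many equations with the infinitary Approximation Induction Principle. For a class of finite-state GSOS languages, [Ace94] uses a unique-solution rule instead.

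For parallel composition a third way is standard. That operator has no finite axiomatization by itself [Mol90], but it has one with the auxiliary operators of [BK84]. This paper asks whether iteration can be treated likewise. For language equivalence it can, by means of residuation [Pra90].

The question is of interest only if the auxiliary operators are process operators. Every computable algebra has a finite equational specification with hidden functions [BT87], but such functions may inspect all of a process before producing its first step. A GSOS operator sees one step of its arguments for each step it performs. It cannot even remove a prefix.

**Results.** The main result answers the question for all finite-state GSOS processes at once.

**Theorem A.** *Let $G$ be a finite GSOS language with at least two actions. There are a finite GSOS extension of $G$, without new actions, and a finite set of equations, sound for strong bisimilarity over that extension, that proves every true equation between finite-state closed terms of $G$.*

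The equations are the head normal form laws of [ABV94] and one further equation in one variable. Apart from one helper operator for each rule of $G$, all new operators are in de Simone format. The theorem covers Milner's regular expressions, and general iteration combined with the parallel composition, restriction and renaming operators of CCS, CSP or ACP.

**Theorem B.** *For each of branching, η-, delay and weak congruence, basic CCS with sequential composition and general iteration has a finite extension by de Simone operators that respect this congruence, with a finite set of sound equations that is complete for the closed terms of the original language.*

The proofs rest on the following idea. An equation has to hold for arbitrary values of its variables, so it cannot rely on a correctness certificate passed in through a variable. An operator can, however, read a number from its argument and then *construct* two equivalent terms itself. This yields $a^N.p=a^N.q$ for every true equation $p=q$ between finite-state terms, where $N$ is the construction time. In the weak semantics the construction is silent. In the strong semantics the prefix $a^N$ is traded, step by step, for the first $N$ steps of the processes themselves.

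The last result explains why such unusual operators appear. The class of *conventional* languages is defined in Section 5.

**Theorem C.** *No conventional language with general iteration has a finite set of equations, sound for strong bisimilarity, that proves all of Sewell's equations.*

This extends Sewell's theorem to an unbounded class of auxiliary operators. A negative result for an unspecified operator was obtained earlier, for parallel composition and one binary operator, in [ACFIL21].

Theorems A and B concern closed terms of the original language. Unlike the left merge, the new operators are not claimed to be eliminable from every closed term of the extension.

**Outline of the paper.** Section 2 recalls GSOS languages, general iteration and the five congruences. Section 3 presents the auxiliary operators and the axioms, and proves soundness. Section 4 proves completeness. Section 5 shows that parallel composition and its relatives cannot replace the auxiliary operators.

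## 2 GSOS Languages and General Iteration

Fix a finite set $Act$ of actions containing two distinct actions $a$ and $b$. Let $\alpha,\beta,\gamma$ range over $Act$.

**Definition 2.1.** A *GSOS rule* [BIM95] has the form

$$\frac{\{x_{i_j}\xrightarrow{\alpha_j}y_j\mid 1\le j\le m\}\qquad\{x_{k_j}\not\xrightarrow{\beta_j}\ \mid 1\le j\le l\}}{f(x_1,\dots,x_n)\xrightarrow{\gamma}t}\tag{1}$$

where $x_1,\dots,x_n,y_1,\dots,y_m$ are distinct variables and $t$ contains no others. It is a *de Simone rule* [dS85] if $l=0$, the $i_j$ are distinct, and $t$ contains no $x_{i_j}$ and no variable twice.

A *language* is a finite signature with a finite set of GSOS rules. It is required to include $0$, the prefixes $\alpha.x$ and choice $x+y$, with their usual rules. An *extension* adds finitely many operators, and rules for these operators only.

Each closed term has a finite, computable set of transitions, and strong bisimilarity $\sim$ is a congruence [BIM95]. The *derivatives* of a term are the terms reachable from it, itself included. A closed term is *finite-state* if it has finitely many derivatives. An equation is *sound* for an equivalence if all its closed instances are related. When an extension is considered, these instances range over the extension. The symbol $\vdash$ denotes derivability in equational logic.

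For general iteration, assume two further actions: the silent action $\tau$, and $\checkmark$ for successful termination. Write $1$ for $\checkmark.0$. The language $\mathrm{BCCS}^*$ has, besides $0$, prefixing and choice, two binary operators with the following rules.

$$\frac{x\xrightarrow{\alpha}x'\quad(\alpha\ne\checkmark)}{x\cdot y\xrightarrow{\alpha}x'\cdot y}\qquad
\frac{x\xrightarrow{\checkmark}x'\quad y\xrightarrow{\alpha}y'}{x\cdot y\xrightarrow{\alpha}y'}\qquad
\frac{x\xrightarrow{\alpha}x'\quad(\alpha\ne\checkmark)}{x^*y\xrightarrow{\alpha}x'\cdot(x^*y)}\qquad
\frac{y\xrightarrow{\alpha}y'}{x^*y\xrightarrow{\alpha}y'}$$

By structural induction all its closed terms are finite-state. Milner's regular expressions are obtained by reading a letter $\alpha$ as $\alpha.1$ and $e^*$ as $e^*1$. Flat iteration is the case in which the first argument of the star is a sum of terms $\alpha.1$. Sewell's equations are $Y_n=Y_1$, where

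$$Y_n:=(a^n.1)^*0\qquad(n\ge1).$$

Write $\Rightarrow$ for a possibly empty sequence of $\tau$-steps. Write $\xrightarrow{(\alpha)}$ for an $\alpha$-step that may be omitted if $\alpha=\tau$. Let $\aleph$ range over $\mathrm{br},\eta,\mathrm{dl},\mathrm{wk}$, standing for branching, η, delay and weak.

**Definition 2.2.** Let $\mathcal B$ be a relation on closed terms, and let $p\xrightarrow{\alpha}p'$.

- The term $q$ *$\mathcal B$-matches* this step if $q\Rightarrow q_1\xrightarrow{(\alpha)}q_2\Rightarrow q'$ with $p'\,\mathcal B\,q'$. For $\aleph\in\{\mathrm{br},\eta\}$ one also requires $p\,\mathcal B\,q_1$, and for $\aleph\in\{\mathrm{br},\mathrm{dl}\}$ that the final $\Rightarrow$ is empty.
- It *strictly $\mathcal B$-matches* the step if $q\Rightarrow q_1\xrightarrow{\alpha}q_2\Rightarrow q'$ with $p'\,\mathcal B\,q'$. For $\aleph\in\{\mathrm{br},\eta\}$ the initial $\Rightarrow$ must be empty, and for $\aleph\in\{\mathrm{br},\mathrm{dl}\}$ the final one.

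The relation $\approx_\aleph$ is the largest symmetric $\mathcal B$ such that, whenever $p\,\mathcal B\,q$, the term $q$ $\mathcal B$-matches every step of $p$. Furthermore $p\approx^c_\aleph q$ if each of $p$ and $q$ strictly $\approx_\aleph$-matches every step of the other.

These are the standard notions [GW96, vG97]. They are equivalence relations, they are decidable on finite-state terms, and $\sim\ \subseteq\ \approx^c_\aleph\ \subseteq\ \approx_\aleph$.

## 3 Axiom Systems

All axiom systems below contain

$$\text{A1 }\ x+y=y+x\qquad\text{A2 }\ (x+y)+z=x+(y+z)\qquad\text{A3 }\ x+x=x\qquad\text{A4 }\ x+0=x.$$

### 3.1 Strong congruence

The first ingredient is a version of the construction in [ABV94]. Let $G$ be a language. For each rule $r$ of the form (1), other than those for prefixing and choice, add a helper operator $[r](\vec x;z_1,\dots,z_m;w_1,\dots,w_l)$. Its only rule has premises $z_j\xrightarrow{\alpha_j}y_j$ and $w_j\not\xrightarrow{\beta_j}$, label $\gamma$ and target $t$. This is a de Simone rule if $r$ is.

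Let $\mathcal H(G)$ consist of A1–4 and the equations of Table 1. H1 is included for each operator $f$ other than $0$, prefixing and choice, and its sum ranges over the rules for $f$. In H2 only the argument $z_j$ is displayed, and in H3 only $w_j$.

| | |
|---|---|
| H1 | $f(\vec x)=\sum_r[r](\vec x;x_{i_1},\dots,x_{i_m};x_{k_1},\dots,x_{k_l})$ |
| H2 | $[r](z+z')=[r](z)+[r](z')$, $\quad[r](0)=0$, $\quad[r](\beta.y)=0$ for $\beta\ne\alpha_j$ |
| H3 | $[r](w+\beta.y)=[r](w)$ for $\beta\ne\beta_j$, $\quad[r](w+\beta_j.y)=0$ |
| H4 | $[r](\vec x;\alpha_1.y_1,\dots,\alpha_m.y_m;0,\dots,0)=\gamma.t$ |

*Table 1: Head normal form laws*

**Lemma 3.1.** *$\mathcal H(G)$ is finite and sound for $\sim$. For every closed $G$-term $p$,*
$$\mathcal H(G)\vdash p=\sum\{\alpha.p'\mid p\xrightarrow{\alpha}p'\}.$$

**Proof.** In any closed instance of one of the equations, both sides have the same transitions. This gives soundness.

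The second claim follows by induction on $p$. For $0$, prefixing and choice use A1–4. Otherwise apply H1, and use the induction hypothesis to expand the arguments in the positions $z_j$ and $w_j$. By H3 a summand $[r](\dots)$ vanishes if a negative premise of $r$ fails. If none fails, H3 reduces its $w$-arguments to $0$. Then H2 and H4 yield one summand for each way of satisfying the positive premises. □

Call a path *rigid* if each state on it, except possibly the last, has exactly one transition. By Lemma 3.1, a rigid path from $p$ to $q$ with labels $\alpha_1,\dots,\alpha_n$ gives a proof of $p=\alpha_1.\cdots.\alpha_n.q$. The *numeral* $\underline n$ is the term $a^n.b.0$.

The next example shows the main idea in its simplest form.

**Example 3.2.** Extend $\mathrm{BCCS}^*$ by the rules

$$\frac{x\xrightarrow{a}x'}{acc(x,y)\xrightarrow{a}acc(x',a.y)}\qquad\frac{x\xrightarrow{b}x'}{acc(x,y)\xrightarrow{a}y^*0}.$$

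The equation $acc(x,a.1)=acc(x,a.a.1)$ is sound. Whatever $x$ does, both sides follow it in the same way, and can only leave it for processes $Y_m$, all of which are bisimilar.

Substituting $\underline{n-1}$ for $x$ gives $a^n.Y_n=a^n.Y_{n+1}$. Lemma 3.1 proves $a^m.Y_m=Y_m$ for all $m$. Prefixing both sides with $a$ therefore gives $a.Y_n=Y_{n+1}$. By induction, all of Sewell's equations follow.

**Programs.** A *program* has $k$ counters and finitely many control states. Each control state $\ell$ becomes a $k$-ary operator $\langle\ell\rangle$, whose rules depend on the instruction at $\ell$. Below, $\vec x[t]$ is $\vec x$ with its $i$-th component replaced by $t$.

- *Increment counter $i$:* $\ \langle\ell\rangle(\vec x)\xrightarrow{a}\langle\ell'\rangle(\vec x[a.x_i])$.
- *Test counter $i$:*
$$\frac{x_i\xrightarrow{a}y}{\langle\ell\rangle(\vec x)\xrightarrow{a}\langle\ell'\rangle(\vec x[y])}\qquad\frac{x_i\xrightarrow{b}y}{\langle\ell\rangle(\vec x)\xrightarrow{a}\langle\ell''\rangle(\vec x[\underline0])}.$$
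- *Exit to $t$*, where $t$ is a term in $\vec x$ without repeated variables: $\ \langle\ell\rangle(\vec x)\xrightarrow{a}t$.

These are de Simone rules. On numerals a program runs along a rigid path, and behaves as a register machine. With enough counters it can carry out any effective computation [Min67], leaving numerical results in the counters and finite information in the choice of the exit state.

**Constructing terms.** Fix a language $G$ and an effective numbering of its closed terms. Let $\ulcorner p\urcorner$ be the numeral for the number of $p$. For each $m$-ary operator $f$ of $G$, add $m$-ary operators $f^1,\dots,f^{m+1}$ with the following rules, where $1\le i\le m$.

$$\frac{x_i\xrightarrow{a}y}{f^i(\vec x)\xrightarrow{a}f^i(\vec x[y])}\qquad
\frac{x_i\xrightarrow{b}y}{f^i(\vec x)\xrightarrow{a}f^{i+1}(\vec x[y])}\qquad
f^{m+1}(\vec x)\xrightarrow{b}f(\vec x)$$

Add a program with initial state $gen$, and write $Gen(x)$ for $\langle gen\rangle(x,\underline0,\dots,\underline0)$. On input $\ulcorner f(p_1,\dots,p_m)\urcorner$ it computes $\ulcorner p_1\urcorner,\dots,\ulcorner p_m\urcorner$ in its first $m$ counters. It then exits to $f^1(Gen(x_1),\dots,Gen(x_m))$.

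**Lemma 3.3.** *For each closed $G$-term $p$ there is a rigid path from $Gen(\ulcorner p\urcorner)$ to $p$, labelled $a^jb$ for some $j$.*

**Proof.** Let $p=f(p_1,\dots,p_m)$ and use induction. The program leads rigidly to $f^1(Gen(\ulcorner p_1\urcorner),\dots,Gen(\ulcorner p_m\urcorner))$. The operator $f^i$ runs its $i$-th argument along the rigid path to $p_i$, performing only $a$-steps, and becomes $f^{i+1}$. Finally $f^{m+1}(p_1,\dots,p_m)\xrightarrow{b}p$. □

**The extra equation.** The set of pairs of bisimilar finite-state closed $G$-terms is nonempty and recursively enumerable: explore the derivatives of both terms, and test bisimilarity if the exploration ends. Let $(p_n,q_n)_{n\ge0}$ be a computable enumeration of this set.

Add binary operators $fst^1,fst^2,fst^3$ and $snd^1,snd^2,snd^3$. They have the same rules as the $f^i$ for a binary $f$, except that the last rules are

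$$fst^3(x,y)\xrightarrow{a}x\qquad\text{and}\qquad snd^3(x,y)\xrightarrow{a}y.$$

Add a program with two phases.

1. The *reading loop* tests counter 1. After the $a$-branch it increments counter 2 and repeats. The $b$-branch leads to the second phase.
2. The *main phase* starts with some $\underline n$ in counter 2 and $\underline0$ elsewhere. It computes $\ulcorner p_n\urcorner$ and $\ulcorner q_n\urcorner$ in the first two counters, and exits to $fst^1(Gen(x_1),Gen(x_2))$.

Let $Left(x)$ be its initial state, with $x$ in counter 1 and $\underline0$ elsewhere. Define $Right(x)$ in the same way from a disjoint copy of the program that exits to $snd^1(Gen(x_1),Gen(x_2))$. The extra equation is

$$\text{U}\qquad Left(x)=Right(x).$$

By Lemma 3.3, the two main phases started on $\underline n$ lead to $p_n$ and $q_n$, respectively, along rigid paths of $a$-steps *of the same length*.

**Delay operators.** Finally, add for each $\alpha$ an operator $D_\alpha$ with the following rules, the last one for every $\beta$.

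$$\frac{y\xrightarrow{a}y'\quad z\xrightarrow{a}z'}{D_\alpha(y,u,z)\xrightarrow{a}D_\alpha(y',u,z')}\qquad
\frac{y\xrightarrow{b}y'\quad z\xrightarrow{a}z'}{D_\alpha(y,u,z)\xrightarrow{\alpha}z'}\qquad
\frac{y\xrightarrow{b}y'\quad u\xrightarrow{\beta}u'}{D_\alpha(y,u,z)\xrightarrow{\beta}u'}$$

Let $G^+$ be $G$ extended with the programs, the operators $f^i$, $fst^i$ and $snd^i$, and the $D_\alpha$. All their rules are de Simone rules. Put

$$\mathcal E_s(G):=\mathcal H(G^+)\cup\{\text{U}\}.$$

**Proposition 3.4.** *$\mathcal E_s(G)$ is finite, and sound for $\sim$ over $G^+$ with its helper operators.*

**Proof.** Only U needs attention. Consider the pairs consisting of a state of the reading loop and its copy, with identical arguments: an arbitrary closed term in counter 1, a numeral in counter 2, and $\underline0$ elsewhere. Every closed instance of U is such a pair.

The transitions of the two members correspond one to one. They lead either to another such pair, or to the starts of the two main phases on the same numeral $\underline n$. The latter are bisimilar to $a^N.p_n$ and $a^N.q_n$ for a common $N$, and hence to each other. So these pairs, together with $\sim$, form a bisimulation. □

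### 3.2 Branching, η-, delay and weak congruence

The operators $f^i$ do not respect the weak congruences. They place the result of a transition under $+$ or $^*$, although that result is determined only up to $\approx_\aleph$. The remedy is to postpone the construction of each subterm until it is reached.

*Sum forms* $R$ and *pieces* $P$ are the closed $\mathrm{BCCS}^*$ terms given by

$$R::=0\mid R+\alpha.P\qquad\qquad P::=1\mid P\cdot(R^*R).$$

Programs are modified in three ways.

1. All conclusions of their rules are labelled $\tau$ instead of $a$. Each operator $\langle\ell\rangle(\vec x;u,v)$ has two more arguments, the *accumulators*. These are initially $0$, are never tested, and may occur in exit terms.
2. A state testing counter $i$ also has the *patience rule*
$$\frac{x_i\xrightarrow{\tau}y}{\langle\ell\rangle(\vec x;u,v)\xrightarrow{\tau}\langle\ell\rangle(\vec x[y];u,v)}.$$
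Its $a$-branch leads to a *wait state*. A wait state has the patience rule for the same counter, and a premise-free rule that only changes the control state.
3. For each $\alpha$ there is a premise-free instruction that replaces $u$ by $u+\alpha.Gen(x_1)$ and resets counter 1 to $\underline0$. There is a similar instruction for $v$. The other instructions leave the accumulators unchanged.

Here $Gen(x)$ abbreviates $\langle gen\rangle(x,\underline0,\dots,\underline0;0,0)$, for the following new program. On input $\ulcorner1\urcorner$ it exits to $1$. On input $\ulcorner P\cdot(R^*R')\urcorner$ it goes through the summands $\alpha.Q$ of $R$ from left to right. For each, it computes $\ulcorner Q\urcorner$ in counter 1 and adds $\alpha.Gen(x_1)$ to $u$. It does the same for $R'$ and $v$. Then it computes $\ulcorner P\urcorner$ in counter 1 and exits to $Gen(x_1)\cdot(u^*v)$.

Fix $\aleph$, and drop the subscript from $\approx_\aleph$ and $\approx_\aleph^c$. Let $(P_n,Q_n)_{n\ge0}$ be a computable enumeration of the pairs of pieces with $P_n\approx Q_n$. The programs $Left$ and $Right$ begin with copies of the reading loop. Their main phases compute $\ulcorner P_n\urcorner$ and $\ulcorner Q_n\urcorner$, respectively, in counter 1, and exit to $Gen(x_1)$.

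Let $\mathrm{BCCS}^*_\aleph$ be $\mathrm{BCCS}^*$ extended with these three programs. All new rules are de Simone rules. The axiom system $\mathcal E_\aleph$ consists of A1–4, U, the applicable equations of Table 2, and the *step equations*, which are as follows.

- If the only rule for $\langle\ell\rangle$ is premise-free with target $t$, include $\langle\ell\rangle(\vec x;u,v)=\tau.t$.
- If $\ell$ is a test or wait state for counter $i$, and $c\in\{a,b\}$, then exactly one rule applies to $\langle\ell\rangle(\vec x[c.y];u,v)$. If it leads to $t$, include $\langle\ell\rangle(\vec x[c.y];u,v)=\tau.t$.

| | | |
|---|---|---|
| S1 | $0\cdot x=0$ | |
| S2 | $(x+y)\cdot z=x\cdot z+y\cdot z$ | |
| S3 | $(\alpha.x)\cdot y=\alpha.(x\cdot y)$ | $\alpha\ne\checkmark$ |
| S4 | $(\checkmark.x)\cdot y=y$ | |
| I1 | $x^*y=x\cdot(x^*y)+y$ | |
| I2 | $(x+\checkmark.y)^*z=x^*z$ | |
| T1 | $\alpha.\tau.x=\alpha.x$ | |
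| T2 | $\tau.x=\tau.x+x$ | $\aleph\in\{\mathrm{dl},\mathrm{wk}\}$ |
| T3 | $\alpha.(x+\tau.y)=\alpha.(x+\tau.y)+\alpha.y$ | $\aleph\in\{\eta,\mathrm{wk}\}$ |

*Table 2: Axioms for $\mathcal E_\aleph$*

**Proposition 3.5.** *$\approx^c$ is a congruence on the closed terms of $\mathrm{BCCS}^*_\aleph$.*

**Proof.** Let $\mathcal B$ and $\mathcal C$ be the least relations such that:

- $\approx\ \subseteq\mathcal B$, $\ \approx^c\ \subseteq\mathcal C$ and $\mathcal C\subseteq\mathcal B$;
- $\mathcal C$ is closed under all operators;
- $p\,\mathcal B\,q$ implies $\alpha.p\ \mathcal C\ \alpha.q$;
- $p\,\mathcal B\,q$ and $r\,\mathcal C\,s$ imply $p\cdot r\ \mathcal B\ q\cdot s$;
- two program states with the same operator are in $\mathcal B$ if their counters are in $\mathcal B$ and their accumulators in $\mathcal C$.

Both relations are symmetric. The claim is that steps are $\mathcal B$-matched for pairs in $\mathcal B$, and strictly $\mathcal B$-matched for pairs in $\mathcal C$. It gives $\mathcal B\subseteq\ \approx$ and then $\mathcal C\subseteq\ \approx^c$, which proves the proposition.

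The claim is proved by induction on the generation of the relations. The first clause and prefixing are immediate. So is choice, since a strict match is a nonempty path.

*Sequential composition.* Compare $p\cdot r$ with $q\cdot s$, where $r\,\mathcal C\,s$. A step derived from $p\xrightarrow{\alpha}p'$ with $\alpha\ne\checkmark$ is matched by placing the matching path of $q$ in the context $\_\cdot s$.

For a step derived from $p\xrightarrow{\checkmark}$ and $r\xrightarrow{\alpha}r'$, the induction hypothesis gives $q\Rightarrow q_1\xrightarrow{\checkmark}$. Then $q\cdot s\Rightarrow q_1\cdot s$, and $q_1\cdot s$ has all transitions of $s$. Continue with the strict match provided by $s$. For $\aleph\in\{\mathrm{br},\eta\}$ one has $p\cdot r\ \mathcal B\ q_1\cdot s$, as required. In both cases the match is strict if $p\,\mathcal C\,q$.

*Iteration.* Compare $p^*r$ with $q^*s$, where $p\,\mathcal C\,q$ and $r\,\mathcal C\,s$. A step of $r$ is treated as for choice. A step $p\xrightarrow{\alpha}p'$ with $\alpha\neq\checkmark$ has a strict match from $q$ to some $q'$, which contains no $\checkmark$. It yields a path from $q^*s$ to $q'\cdot(q^*s)$, and $p'\cdot(p^*r)\ \mathcal B\ q'\cdot(q^*s)$.

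*Programs.* A premise-free step is matched by the same rule. The targets are related by the defining clauses. In particular, $\mathcal B$-related counters $x,x'$ give $Gen(x)\ \mathcal B\ Gen(x')$, and hence $\alpha.Gen(x)\ \mathcal C\ \alpha.Gen(x')$.

A step with a premise on counter $i$ is matched by replaying the matching path of the other counter $i$. For a patience step this uses the patience rule throughout. For a test, the leading $\tau$-steps use the patience rule of the test state. Trailing $\tau$-steps use the patience rule of the wait state in the $a$-branch. In the $b$-branch they are omitted, as the result is discarded. A strict match of the counter gives a strict match of the program state. □

**Lemma 3.6.** *For every piece $P$, the equation $Gen(\ulcorner P\urcorner)=\tau.P$ is provable in $\mathcal E_\aleph$ without U.*

**Proof.** Use induction on the piece. For $1$, apply the step equations and T1. For $P\cdot(R^*R')$, the step equations and T1 give

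$$Gen(\ulcorner P\cdot(R^*R')\urcorner)=\tau.\big(Gen(\ulcorner P\urcorner)\cdot(\tilde R^*\tilde R')\big).$$

Here $\tilde R$ and $\tilde R'$ arise from $R$ and $R'$ by replacing each summand $\alpha.Q$ by $\alpha.Gen(\ulcorner Q\urcorner)$. By induction and T1, $\tilde R=R$ and $\tilde R'=R'$. By induction, S3 and T1,

$$\tau.(Gen(\ulcorner P\urcorner)\cdot z)=\tau.((\tau.P)\cdot z)=\tau.\tau.(P\cdot z)=\tau.(P\cdot z).\qquad\square$$

**Proposition 3.7.** *$\mathcal E_\aleph$ is finite, and sound for $\approx^c$ over $\mathrm{BCCS}^*_\aleph$.*

**Proof.** A1–4, S1–4, I1–2 and the step equations hold for $\sim$. T1–3 are the standard $\tau$-laws [Mil89, GW96]. By Proposition 3.5 and Lemma 3.6 it follows that $Gen(\ulcorner P\urcorner)\approx P$.

Hence the two main phases started on $\underline n$ are $\approx$-equivalent to $P_n$ and $Q_n$, and thus to each other. As in Proposition 3.4, corresponding states of the two reading loops match each other step for step. This proves U. □

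## 4 Completeness

### 4.1 Completeness for strong congruence

For closed $G$-terms write $p=_nq$ if $\mathcal E_s(G)\vdash a^n.p=a^n.q$. Each $=_n$ is an equivalence relation containing provable equality, and $p=_nq$ implies $p=_{n+1}q$. The aim is to show that bisimilar finite-state terms are related by $=_0$.

**Lemma 4.1.** *If $p\sim q$ are finite-state, then $p=_Nq$ for some $N$.*

**Proof.** Let $(p,q)=(p_n,q_n)$. There are rigid paths of $a$-steps, of the same length $N$, from $Left(\underline n)$ to $p$ and from $Right(\underline n)$ to $q$. Lemma 3.1 and U give

$$a^N.p=Left(\underline n)=Right(\underline n)=a^N.q.\qquad\square$$

**Lemma 4.2.** *If $p=_{n+1}q$, then $u+\alpha.p=_nu+\alpha.q$ for every $\alpha$ and every closed $G$-term $u$.*

**Proof.** There is a rigid path of $n$ $a$-steps from $D_\alpha(\underline n,u,a^{n+1}.p)$ to $D_\alpha(\underline0,u,a.p)$. The latter term has exactly the transitions of $u+\alpha.p$. The same holds with $q$ for $p$. So Lemma 3.1 and the hypothesis give

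$$a^n.(u+\alpha.p)=D_\alpha(\underline n,u,a^{n+1}.p)=D_\alpha(\underline n,u,a^{n+1}.q)=a^n.(u+\alpha.q).\qquad\square$$

**Theorem 4.3.** *For finite-state closed $G$-terms $p$ and $q$,*
$$p\sim q\iff\mathcal E_s(G)\vdash p=q.$$

**Proof.** Soundness is Proposition 3.4. Suppose $p\sim q$. Let $\mathcal R$ be the set of all bisimilar pairs consisting of a derivative of $p$ and a derivative of $q$. It is finite, so by Lemma 4.1 it is contained in $=_N$ for some $N$. It now suffices to show that $\mathcal R\subseteq\ =_{n+1}$ implies $\mathcal R\subseteq\ =_n$.

Let $(r,s)\in\mathcal R$. List all triples $(\alpha_i,r_i,s_i)$ with $r\xrightarrow{\alpha_i}r_i$, $\ s\xrightarrow{\alpha_i}s_i$ and $r_i\sim s_i$. Since $r\sim s$, every transition of $r$ and of $s$ occurs in this list. Thus Lemma 3.1 and A1–4 prove

$$r=\sum_i\alpha_i.r_i\qquad\text{and}\qquad s=\sum_i\alpha_i.s_i.$$

Each pair $(r_i,s_i)$ lies in $\mathcal R$, so $r_i=_{n+1}s_i$. By Lemma 4.2 the summands $\alpha_i.r_i$ can be replaced by $\alpha_i.s_i$, one at a time, within $=_n$. Hence $r=_ns$. □

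This proves Theorem A. As all closed $\mathrm{BCCS}^*$ terms are finite-state, $\mathcal E_s(\mathrm{BCCS}^*)$ is complete for all of them.

### 4.2 Completeness for branching, η-, delay and weak congruence

In this subsection $p$ and $q$ range over closed $\mathrm{BCCS}^*$ terms, and $\vdash$ refers to $\mathcal E_\aleph$.

**Lemma 4.4.** *Each $p$ is provably equal to a sum form $R_p$, and to a piece, using only A1–4, S1–4 and I1–2.*

**Proof.** The axioms give $0^*x=x$ and $1\cdot x=x$. So a sum form $R$ equals the piece $1\cdot(0^*R)$, and it suffices to find sum forms. Use structural induction. The cases of $0$, prefixing and choice are now immediate.

For $p\cdot q$, distribute over the summands of $R_p$. A summand $\alpha.P$ with $\alpha\ne\checkmark$ contributes $\alpha.(P\cdot(0^*R_q))$. A summand $\checkmark.P$ contributes $R_q$.

For $p^*q$, remove the $\checkmark$-summands of $R_p$ by I2, obtaining $R=\sum_i\alpha_i.P_i$. Then I1 and S1–3 give

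$$R^*R_q=\sum_i\alpha_i.(P_i\cdot(R^*R_q))+R_q.\qquad\square$$

**Proposition 4.5.** *If $p\approx q$, then $\vdash\alpha.p=\alpha.q$ for all $\alpha$.*

**Proof.** By Lemma 4.4 one may assume that $(p,q)=(P_n,Q_n)$ for some $n$. The step equations, Lemma 3.6 and T1 prove $Left(\underline n)=\tau.P_n$ and $Right(\underline n)=\tau.Q_n$. Now apply U and T1. □

**Theorem 4.6.** *$p\approx^c_\aleph q\iff\mathcal E_\aleph\vdash p=q$.*

**Proof.** Soundness follows from Propositions 3.5 and 3.7. For completeness, note that the axioms used in Lemma 4.4 are sound for $\sim$, so $R_p\sim p$. With Proposition 4.5 this gives, for every $p$,

$$\vdash p=\sum\{\alpha.p'\mid p\xrightarrow{\alpha}p'\}.\tag{2}$$

The rest is the usual argument [Mil89]. If $q\Rightarrow\xrightarrow{\alpha}\Rightarrow q'$ is a path allowed in a strict match, then $\vdash q=q+\alpha.q'$. This follows from (2) by induction on the length of the path, using T2 for each leading $\tau$-step and T3 for each trailing one.

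Now let $p\approx^cq$ and $p\xrightarrow{\alpha}p'$. There is such a path from $q$ to some $q'\approx p'$. By Proposition 4.5, $\vdash q=q+\alpha.p'$. Summing over the transitions of $p$ and using (2) gives $\vdash q=q+p$. By symmetry $\vdash p=p+q$, so $\vdash p=q$. □

This proves Theorem B.

## 5 Parallelism

One might hope that the operators already present in CCS, CSP or ACP could serve as auxiliary operators. This section shows that they cannot. The distinction between liquid and other arguments below comes from congruence formats for weak semantics [Blo95, Fok00]. The use of prime cycle lengths follows [Sew97].

**Definition 5.1.** Suppose that some argument positions of the operators of a language are marked as *liquid*. An occurrence in a term is *liquid* if the path to it passes only through liquid positions. The language is *conventional* if there is a marking satisfying the following conditions.

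- **(C1)** No rule has a negative premise.
- **(C2)** Each liquid argument $i$ of an operator $f$ has the patience rule, with premise $x_i\xrightarrow{\tau}y$ and conclusion $f(\vec x)\xrightarrow{\tau}f(\vec x[y])$. No other rule has a $\tau$-premise for that argument.
- **(C3)** In each rule, the variable of a liquid argument occurs at most once outside the source. The right-hand side of a premise occurs at most once in the target. All occurrences of these variables in the target are liquid.
- **(C4)** *Finite control.* Give each variable $y$ a companion $y'$, with $y\xrightarrow{\alpha}y'$ and $y'\xrightarrow{\alpha}y'$ for all $\alpha$. Then every term without repeated variables has finitely many derivatives, none of which contains the same companion twice.

Condition (C4) implies that all closed terms are finite-state. It holds whenever every operator other than $^*$ has de Simone rules whose targets are variables, or single operators other than $^*$ applied to variables.

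To see this, use induction on terms. For $f\neq{}^*$, a derivative of $f(t_1,\dots,t_n)$ is either a derivative of some $t_i$, or an operator applied to derivatives of distinct $t_i$. A derivative of $t_1^*t_2$ is that term itself, a derivative of $t_2$, or $d\cdot(t_1^*t_2)$ with $d$ a derivative of $t_1$.

Thus $\mathrm{BCCS}^*$ is conventional, with only the first argument of $\cdot$ liquid. It remains conventional after adding, with their usual rules, any of the following:

- the parallel compositions of CCS, CSP and ACP;
- restriction, renaming, hiding, external choice and disabling;
- the left merge and the communication merge.

**Theorem 5.2.** *Let $G$ be a conventional extension of $\mathrm{BCCS}^*$, and let $\mathcal E$ be a finite set of equations that is sound for $\sim$ over $G$. Then $\mathcal E\nvdash Y_\pi=Y_1$ for all sufficiently large primes $\pi$.*

**Proof.** *Coloured terms.* Given a closed term $T$, give each operator occurrence its own colour. Coloured terms move by the rules of $G$. The operator symbols introduced by the target of a rule receive the colour of its source operator, primed. Priming twice is the same as priming once.

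Let $\Gamma(T)$ be the transition graph of the coloured term. It is finite and bisimilar to $T$. Its root has no incoming edge, because the unprimed colour of the head operator disappears in the first step.

Colours keep track of decompositions. Let $T=t[T_1/y_1,\dots,T_n/y_n]$, where $t$ has no repeated variables. Every state of $\Gamma(T)$ is, in a unique way, a term with colours from $t$ into which nodes of the graphs $\Gamma(T_i)$ are plugged. Call a plugged-in node *running* if it is not a root. By (C3), running nodes occur only at liquid positions. By (C1) and (C4), each $\Gamma(T_i)$ supplies at most one running node to a state.

Moreover, there is a number $d(t)$, independent of the $T_i$, that bounds the number of states having a given multiset of running nodes. This remains true if nodes from different copies of the same graph are identified in that multiset. Indeed, by (C4) there are finitely many coloured shapes, and there are at most $n!$ ways to distribute the nodes over a shape. If $t$ has repeated variables, define $d(t)$ after renaming them apart.

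Let $\pi$ be a prime exceeding $d(t)$ for every side $t$ of an equation in $\mathcal E$. Call $T$ *good* if $\Gamma(T)$ has a closed walk whose length is not divisible by $\pi$. Then $Y_1$ is good and $Y_\pi$ is not.

A proof of $Y_1=Y_\pi$ yields a sequence of closed terms, all bisimilar to $Y_1$, in which each step has the form

$$T=C[S]\ \longrightarrow\ T'=C[S'],\qquad S=\rho(s),\quad S'=\rho(t).$$

Here $s=t$ or $t=s$ is in $\mathcal E$, $\rho$ is a closed substitution, and $C$ is a context with one hole. It suffices to show that $T'$ is good if $T$ is.

*Lives of the hole.* Choose an infinite run of $\Gamma(T)$ that is eventually periodic, with a period $L$ not divisible by $\pi$. Choose the derivations of its transitions periodically as well.

By (C3), the edges of $\Gamma(S)$ used in this run fall into *lives*. A life is a path from the root, followed by one copy of $S$ until that copy is discarded, if it ever is. At most one copy is running in any state. By (C1), replacing each life by a path from the root of $\Gamma(S')$ with the same labels produces a run of $\Gamma(T')$. Such paths exist because $S\sim S'$.

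Suppose first that every running copy is eventually discarded. Let the replacement of a life depend only on its sequence of labels. The new run is then eventually periodic with period $L$, so $T'$ is good.

Otherwise one copy runs forever from some time on. Let $S_n$ be its state at time $n$. No $S_n$ has a $\tau$-transition: by (C2) it would propagate to the whole term, which is bisimilar to $Y_1$. The replacement of this life must be chosen with more care.

*Making running nodes observable.* Decompose $S=\rho(s)$ and $S'=\rho(t)$ as above. The *content* of a state of $\Gamma(S)$ or $\Gamma(S')$ is its multiset of running nodes from the graphs $\Gamma(\rho(y))$. Copies belonging to different occurrences of the same variable $y$ are identified.

Let $B$ exceed the number of variable occurrences in $s$ and in $t$. Number the non-root nodes $v$ of the graphs $\Gamma(\rho(y))$ by distinct integers $i(v)\ge0$. Attach to each such $v$ a fresh chain of $B^{i(v)}$ $\tau$-edges.

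The terms $s$ and $t$ are bisimilar over these enlarged graphs. Indeed, GSOS operators respect bisimilarity up to any finite depth. Up to a given depth, the graphs can be replaced by finite trees, which are closed terms. So $s$ and $t$ are bisimilar up to every depth, and both are finitely branching.

The life under consideration is still a path over the enlarged graphs. Match it by a path of $t$ through bisimilar states $S'_n$. This path uses no new edge. In its first step no running node is present. In later steps the label is not $\tau$, whereas by (C2) a new edge can be used only through patience rules.

The matching path therefore lies in $\Gamma(S')$. Together with replacements for the other lives, it gives a run of $\Gamma(T')$. Since $T'\sim Y_1$, no $S'_n$ has a $\tau$-transition in $\Gamma(S')$ either.

Consider any state that has no $\tau$-transition before the enlargement. Over the enlarged graphs, each of its running nodes can descend its chain by patience rules. By (C1) and (C2), no other $\tau$-step becomes possible along the way. The longest $\tau$-path from this state thus has length $\sum_vB^{i(v)}$, summed over its content.

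Bisimilar states agree on this length, and all multiplicities are below $B$. Hence $S_n$ and $S'_n$ have the same content.

For large $n$, the states $S'_n,S'_{n+L},\dots,S'_{n+d(t)L}$ consequently all have the same content, so two of them coincide. The part of the run that comes from $C$ has period $L$. Thus $\Gamma(T')$ has a closed walk of length $kL$ with $1\le k\le d(t)<\pi$, and $T'$ is good. □

This proves Theorem C. Finite control cannot be dropped from its hypotheses. Give the operator $acc$ of Example 3.2 a patience rule for its first argument. Its equation stays sound, and the resulting language with its helper operators satisfies (C1)–(C3). Yet finitely many equations prove all $Y_n=Y_1$.

Three questions remain open here. Can finite-control operators with negative premises axiomatize general iteration? Does Theorem A extend to every GSOS language with decidable bisimilarity? Can auxiliary GSOS operators also give completeness for the open terms of $\mathrm{BCCS}^*$?
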